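# Every rooted digraph has a large flame

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász proved that every finite rooted digraph has a spanning subdigraph that preserves all local edge-connectivities from the root and in which each in-degree equals the corresponding connectivity. We prove the structural (Erdős–Menger) form of this theorem for all infinite digraphs. The edge version was open even for countable digraphs. It implies the vertex version, which was known up to size $\aleph_1$ and was conjectured in general by Gut and Joó.

## 1. Introduction

Let $D$ be a digraph with root $r$. A spanning subdigraph $L$ is a **flame** if, for every $v\ne r$, some set of edge-disjoint $r$–$v$ paths in $L$ uses all edges of $L$ entering $v$. It is **large** if, for every $v\neq r$, it contains a set of edge-disjoint $r$–$v$ paths from each of which one edge can be chosen so that the chosen edges meet every $r$–$v$ path of $D$. Lovász [L] proved that every finite rooted digraph has a large flame.

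The following was known for infinite digraphs.

* The *vertex version*, with internally disjoint paths, was proved for countable digraphs by Joó [J]. Erde, Gollin and Joó [EGJ] showed that in this case any given vertex-flame extends to a large one.
* Gut and Joó [GJ] proved the vertex version for digraphs of size $\aleph_1$. They conjectured it for all digraphs (Conjecture 1.4) and asked whether the edge version holds for countable digraphs (Question 1.5).
* Joó and Tao [JT] proved the edge version for acyclic digraphs without backward-infinite paths. They conjectured that every rooted digraph has a large flame, and more strongly that every flame extends to a large one (Conjecture 3.1).

We settle the existence problem in full.

**Theorem 1.** *Every rooted digraph $D$, of any cardinality, has a large flame $L$. For each $v\neq r$, a single set of paths witnesses both properties. Moreover, $L$ can be chosen to contain any given flame with finite in-degrees.*

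**Corollary 2** (the Gut–Joó conjecture). *Every rooted digraph $D$ has a spanning subdigraph $L$ with the following property. For every $v\ne r$ there is a set of internally disjoint $r$–$v$ paths in $L$ using all edges of $L$ entering $v$, and one can choose an edge or an inner vertex from each of these paths so as to meet every $r$–$v$ path of $D$.*

*Proof.* Replace each $v\neq r$ by an edge $v^-v^+$, where $v^-$ inherits the in-edges of $v$ and $v^+$ its out-edges. Apply Theorem 1 and use the paths ending at $v^-$. ∎

We do not settle the extension conjecture of [JT] for flames with infinite in-degrees.

A main tool is a strengthening of the infinite Menger theorem. Call a vertex set $X$ with $v\in X\not\ni r$ a **$v$-bubble** if the edges entering $X$ are the first edges of edge-disjoint paths ending at $v$. For an infinite cardinal $\mu$, call the bubble **$\mu$-light** if these paths can be chosen so that fewer than $\mu$ of them enter any one vertex other than $v$.

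**Theorem 3.** *If $\{u\}$ is the only $\mu$-light $u$-bubble of a rooted digraph, then any set of at most $\mu$ edges entering $u$ is the set of last edges of edge-disjoint $r$–$u$ paths.*

When $\mu$ exceeds the size of the digraph, this is a form of the Aharoni–Berger theorem [AB], which we use in the proof.

**Outline.** We treat the vertices in turn. At $v$ we choose a bubble with its paths, protect these paths, and delete the in-edges of $v$ that they do not use. Lightness keeps the number of protected edges at later vertices small. Theorem 3 supplies the paths from the root to the bubbles. This proves the countable case (Section 3). For uncountable digraphs, and especially those of singular size, we need certificates whose size at each vertex is bounded in advance. Section 4 constructs them, and Section 5 carries out the induction.

Bubbles, their unions, the largeness criterion and quasi-flames originate in [J]. Edge versions of the first three appear in [JT]. The use of elementary submodels for flames comes from [GJ].

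## 2. Preliminaries

Parallel edges are allowed. Loops and edges into the root are discarded, also when they arise from identifying vertices. Spanning subdigraphs are identified with their edge sets, and $\mathrm{in}_G(X)$ is the set of edges of $G$ entering $X$.

A **system** is a set of edge-disjoint finite directed paths. Its **load** at $y$ is the number of its edges with head $y$. When concatenating paths, we tacitly remove any cycles that arise. Let $\lambda_G(v)$ be the maximum size of a system of $r$–$v$ paths. A set $I\subseteq \mathrm{in}_G(v)$ is **independent** if it is the set of last edges of such a system. Thus $G$ is a flame when every $\mathrm{in}_G(v)$ is independent. It is a **quasi-flame** when all finite subsets of every $\mathrm{in}_G(v)$ are independent.

If $r\in R$, then $G/R$ arises by identifying $R$ with the root. If $X$ is a $v$-bubble, then $G/X$ arises by identifying $X$ with $v$.

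We use two known theorems, both valid in all digraphs.

* **Aharoni–Berger** [AB]. For $v\ne r$ there are a system of $r$–$v$ paths and a set, consisting of one edge from each of them, that meets all $r$–$v$ paths.
* **Pym** [P], in the edge form of [DT]. The union of two systems $p,q$ of $s$–$t$ paths contains a system of $s$–$t$ paths that uses all first edges of $p$ and all last edges of $q$.

**Lemma 2.1.** *Let $\theta$ be an infinite cardinal.*

(a) *If $R=\{r\}\cup\{y:\lambda_G(y)\ge\theta\}$, then $\lambda_{G/R}(y)=\lambda_G(y)$ for $y\notin R$.*

(b) *Suppose $r\in R\not\ni u$ and $\lambda_{G-u}(y)\ge\theta$ for all $y\in R-r$. If $I\subseteq\mathrm{in}(u)$ is independent in $G/R$ and $|I|<\theta$, then $I$ is independent in $G$.*

*Proof.* (a) Deleting an $r$–$y$ cut of size $\lambda_G(y)<\theta$ leaves all of $R$ reachable from $r$. So the cut separates $y$ from $R$.

(b) Extend the paths back to $r$ one at a time. At each moment fewer than $\theta$ edges are in use. ∎

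### Bubbles

Let $v\in X\not\ni r$. A **partial linkage** of $X$ to $v$ is a system whose paths start with an edge of $\mathrm{in}(X)$, then stay in $X$, and end at $v$. Its **defect** is the number of unused edges of $\mathrm{in}(X)$. A **linkage** is a partial linkage of defect $0$, so $X$ is a $v$-bubble exactly when it has a linkage. If it has a partial linkage of defect at most $\mu$, it is a **$\mu$-almost $v$-bubble**.

These properties persist in every subdigraph containing the partial linkage. Every in-edge of $v$ not used by a linkage of $X$ has its tail in $X$. If $y$ lies in a $v$-bubble, then $\lambda(y)\le\lambda(v)$: divert the paths to $y$ along the linkage when they first enter the bubble.

**Lemma 2.2.** *For $\xi<\alpha$ let $h_\xi$ be a partial linkage of $X_\xi$ to $v_\xi$, where $v_\xi\in\bigcup_{\eta<\xi}X_\eta$ for $\xi>0$. Then $X=\bigcup_\xi X_\xi$ has a partial linkage to $v_0$ whose defect is at most the sum of the defects of the $h_\xi$. Its edges with head in $X_\xi\setminus\bigcup_{\eta<\xi}X_\eta$ belong to $h_\xi$.*

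*Proof.* The rank of a vertex of $X$ is the least $\xi$ such that $X_\xi$ contains it. Start with an edge entering $X$, with head of rank $\xi$. Follow its path in $h_\xi$ up to the first edge whose head has smaller rank, say $\eta$. That edge enters $X_\eta$, so we switch to its path in $h_\eta$ and continue.

Ranks decrease, so we either reach $v_0$ or get stuck at an edge of some $\mathrm{in}(X_\eta)$ that is unused by $h_\eta$. Such a walk can be traced back uniquely from any of its edges. Hence different walks are edge-disjoint. ∎

In particular there is a largest $v$-bubble $B_G(v)$. There is also a largest $\mu$-light one, and the same holds for bubbles avoiding a given set. If $X$ is a ($\mu$-light) $v$-bubble, then the ($\mu$-light) $v$-bubbles of $G/X$ correspond to those of $G$ containing $X$.

**Lemma 2.3.**

(a) *For $B=B_G(v)$, the set $\mathrm{in}(B)$ is independent in $G/B$.*

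(b) *Let $h$ be a linkage of a $v$-bubble $X$, and let the system $q$ witness that $J\subseteq\mathrm{in}(v)$ is independent. Then the union of $h$ and $q$ contains a linkage of $X$ using all of $J$.*

*Proof.* (a) Apply the Aharoni–Berger theorem in $G/B$. The vertices that its cut separates from $r$ form a bubble, whose entering edges are exactly the cut. This bubble must be $\{v\}$.

(b) Apply Pym's theorem to $h$ and the segments of $q$ starting at their last edges in $\mathrm{in}(X)$, identifying the complement of $X$ to one vertex. ∎

The **residual digraph** of a partial linkage $h$ of $X$ to $v$ is $G[X-v]$ with the edges of $h$ reversed.

**Lemma 2.4.** *For such an $h$ and $y\in X-v$, one of the following holds.*

(i) *Some $v$-bubble containing $y$ has a linkage consisting of terminal segments of $h$ and one-edge paths.*

(ii) *By changing finitely many paths of $h$ and adding one, we obtain a system with one path ending at $y$ and avoiding $v$, and with the old last edges on the other paths. Its first edges are those of $h$ and one more edge of $\mathrm{in}(X)$.*

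*Proof.* Let $U$ be the set of vertices with a residual path to $y$. Suppose an unused edge $e\in\mathrm{in}(X)$ has its head in $U$. Then the usual finite augmentation along $e$ and such a path gives (ii). It involves only the paths of $h$ sharing an edge with the residual path.

Otherwise, every edge entering $U+v$ at a vertex of $U$ belongs to $h$, and no path of $h$ leaves $U+v$. So $U+v$ satisfies (i). ∎

### Largeness

An edge with head $v$ is **justified** by any $v$-bubble containing its tail. Write $L\le G$ if $L\subseteq G$ and every edge of $G\setminus L$ is justified by a bubble of $L$.

**Lemma 2.5.** *Let $L\le G$ and $B=B_L(v)$. Then $\mathrm{in}_G(B)=\mathrm{in}_L(B)$ and $\lambda_L(v)=\lambda_G(v)$. If $L$ is a flame, then a single system witnesses both the flame property and largeness in $G$ at $v$.*

*Proof.* By Lemma 2.2, $B$ contains every $w$-bubble of $L$ with $w\in B$. So no edge of $G\setminus L$ enters $B$. By Lemma 2.3(a), any linkage of $B$ extends to a system of $r$–$v$ paths in $L$ of which $\mathrm{in}_G(B)$ contains exactly one edge each. If $L$ is a flame, Lemma 2.3(b) lets the linkage use all of $\mathrm{in}_L(v)$. ∎

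By Zorn's lemma, every quasi-flame in $D$ extends to a maximal one.

**Lemma 2.6.** *If $Q$ is a maximal quasi-flame in $D$ and $L\le Q$, then $L\le D$.*

*Proof.* Suppose that $e=xv\in D\setminus Q$ and $x\notin B=B_L(v)$. Take a system witnessing Lemma 2.3(a) in $L/B$. If $x\neq r$, view it as a partial linkage of the set of all non-root vertices, and apply Lemma 2.4 with $y=x$. Outcome (i) contradicts the maximality of $B$. So $\mathrm{in}_L(B)+e$ is independent in $(L+e)/B$, and this is also clear if $x=r$.

Let $I\subseteq\mathrm{in}_Q(v)$ be finite, and take a witnessing system in $Q$. Cut its paths at their last edges in $\mathrm{in}_Q(B)=\mathrm{in}_L(B)$, and attach the terminal segments to the system just found. This shows that $I+e$ is independent in $Q+e$. Hence $Q+e$ is a quasi-flame, a contradiction. ∎

**Lemma 2.7.** *Let $L\le G$, let $u\ne r$, and let $\theta$ be infinite. Suppose that each edge of $G\setminus L$ with head other than $u$ is justified by a bubble of $L$ with a linkage of load less than $\theta$ at $u$.*

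(a) *If $\lambda_G(u)\ge\theta$, then $\min(\theta,\lambda_{L-u}(y))=\min(\theta,\lambda_{G-u}(y))$ for all $y\neq r,u$.*

(b) *Suppose $\theta=\aleph_0$ and $\mathrm{in}_L(u)=\mathrm{in}_G(u)$. If all finite subsets of this set are independent in $G$, they are independent in $L$.*

*Proof.* (a) Let $R=\{r\}\cup\{y:\lambda_{L-u}(y)\ge\theta\}$. Suppose that one of the given $v$-bubbles $X$ meets $R+u$. Then $L$ has $\theta$ edge-disjoint paths from $r$ to $X$ that meet $X+u$ only in their last vertices. Continue them along the linkage. Fewer than $\theta$ of them visit $u$, so $v\in R$.

It follows that $(L-u)/R\le(G-u)/R$. For $y\notin R$, Lemmas 2.5 and 2.1(a) give
$$\lambda_{G-u}(y)\le\lambda_{(G-u)/R}(y)=\lambda_{(L-u)/R}(y)=\lambda_{L-u}(y).$$

(b) If $\mathrm{in}(u)$ is finite, use $\lambda_L(u)=\lambda_G(u)$. Otherwise $\lambda_G(u)$ is infinite. Given a finite $J\subseteq\mathrm{in}(u)$, add to both digraphs a new vertex $y$ receiving a copy of each edge of $J$, and apply (a). ∎

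Theorem 1 will follow from Lemma 2.5 and the next statement, which we prove by induction on the infinite cardinal $\kappa$.

> **$T(\kappa)$.** Let $D$ have at most $\kappa$ vertices and edges. Let $F$ be an edge set with finite in-degrees that is contained in a quasi-flame of $D$. Then there is a flame $L\le D$ containing $F$.

By Lemma 2.6, in proving $T(\kappa)$ we may assume that $D$ is a quasi-flame.

### Torsos

A **$\mu$-model** is an elementary submodel $M$ of a sufficiently large $H(\chi)$ with $|M|=\mu$ and $\mu+1\subseteq M$; see [S]. Every element of $M$ of size at most $\mu$ is a subset of $M$.

For $G\in M$, let $G\cap M$ consist of the vertices and edges in $M$. An **ear** is a nontrivial path whose ends are in $M$ and whose edges and inner vertices are not. The **torso** arises from $G\cap M$ by adding $\mu$ parallel **virtual** edges $yz$ whenever there is a $y$–$z$ ear. For a set $Z$ of vertices in $M$, let $Z^*$ consist of $Z$ and all vertices outside $M$ having a path to $Z$ that meets $M$ only in its last vertex.

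**Lemma 2.8.**

(a) *If there is a $y$–$z$ ear, then there are more than $\mu$ of them, pairwise sharing only their ends. Hence the virtual edges can be **realised** by ears that share no edges or inner vertices.*

(b) *Every edge of $\mathrm{in}_G(Z^*)\setminus M$ is the first edge of an ear from outside $Z$ to $Z$.*

*Proof.* (a) Take in $M$ a maximal family of $y$–$z$ paths sharing only their ends. If it had size at most $\mu$, it would lie inside $M$, and the ear would extend it. So it is larger, and all but at most $\mu$ of its members are ears.

(b) The tail of such an edge is in $M$, since otherwise it would lie in $Z^*$. ∎

**Reduction of Theorem 3.** It suffices to prove Theorem 3 for digraphs with at most $\mu$ vertices and edges. Indeed, let $G$ satisfy its hypothesis and let $J\subseteq\mathrm{in}(u)$ have size at most $\mu$. Take a $\mu$-model containing $G,u,J$. Let $H$ be the torso without the virtual edges into $u$.

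Let $Z$ be a $\mu$-light $u$-bubble of $H$. No virtual edge enters $Z$, since its parallel copies would produce load $\mu$. By Lemma 2.8(b), every edge of $G$ entering $(Z-u)^*+u$ lies in $\mathrm{in}_H(Z)$ or has head $u$. Realising virtual edges shows that this set is a $\mu$-light bubble of $G$, so $Z=\{u\}$. Thus $H$ satisfies the hypothesis. If $J$ is independent in $H$, it is independent in $G$ by Lemma 2.8(a).

## 3. The countable case

In this section *light* means $\aleph_0$-light. Fix $u$, and call a digraph **loose** if $\{u\}$ is its only light $u$-bubble. The next two lemmas adapt Aharoni's proof of the countable Menger theorem [A]; see also [D, §8.4].

**Lemma 3.1.** *Let $G$ be loose and let $p$ be an edge with head other than $u$. Then every light linkage of a $u$-bubble $X$ of $G-p$ uses all of $\mathrm{in}(u)$.*

*Proof.* Such a linkage has defect at most $1$ in $G$. If it misses an edge $xu$, then $x\in X-u$. Apply Lemma 2.4 in $G$ with $y=x$. Outcome (i) contradicts looseness. In outcome (ii), appending $xu$ gives a light linkage of $X$ in $G$, again a contradiction. ∎

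**Lemma 3.2.** *Let $G$ be countable and loose, and let $e\in\mathrm{in}(u)$. There are a finite edge set $A$ and a $u$-bubble $X$ of $G-A$ such that:*

1. *$A\cap\mathrm{in}(u)=\{e\}$;*
2. *$X$ has a light linkage in $G-A$ using all of $\mathrm{in}(u)-e$;*
3. *$(G-A)/X$ is loose;*
4. *$A$ contains an $r$–$u$ path.*

*Proof.* Start with $A=\{e\}$ and $X=\{u\}$, which satisfy 1–3. Let $T$ denote the current set of tails of edges in $A$.

If an edge $p\notin A$ has its head in $T\setminus X$, we may add $p$ to $A$ and enlarge $X$ to the largest light bubble of the new $G-A$. Lemma 3.1, applied in $(G-A)/X$, shows that 1–3 persist. Every vertex of $T$ has a path to $u$ in $A$, so we are done if $r$ ever enters $T$.

List the finite paths starting at $r$, each infinitely often, and consider them in turn. Suppose the current path avoids $X$ and ends in $T$. Take its segment up to its first vertex in $T$. Add the edges of this segment to $A$ from last to first, as long as the head of the next edge lies outside the current $X$. Afterwards, either $r\in T$ or the path meets $X$.

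Suppose $r$ never enters $T$, and let $A,T,X$ now denote the unions over all stages. Each added edge had its head outside the bubble of that moment. So each of these bubbles is a light bubble of $G-A$, and so is $X$ by Lemma 2.2. Also, every path from $r$ to $T$ meets $X$.

Let $Z$ be the set of vertices not reachable from $r$ by a path avoiding $X$. Then $T\cup X\subseteq Z$, and therefore $\mathrm{in}_G(Z)\subseteq\mathrm{in}_{G-A}(X)$. So $Z$ is a light bubble of $G$ containing the tail of $e$, a contradiction. ∎

**Proof of Theorem 3 for $\mu=\aleph_0$.** Let $G$ be countable and loose, with $\mathrm{in}(u)=\{e_0,e_1,\dots\}$. We maintain a digraph $G_n$ and a bubble $X_n$ such that $G_n/X_n$ is loose and $X_n$ has a linkage with last edges $\{e_m:m\ge n\}$. Initially $G_0=G$ and $X_0=\{u\}$.

Let $P$ be the path of this linkage ending with $e_n$. Apply Lemma 3.2 in $G_n/X_n$ to the first edge of $P$. Then $A\cup P$ contains an $r$–$u$ path ending with $e_n$. Obtain $G_{n+1}$ by deleting the edges of $A\cup P$, and let $X_{n+1}$ correspond to the bubble given by the lemma. The invariant persists, and the paths found are edge-disjoint. ∎

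**Proof of $T(\aleph_0)$.** Let $D$ be a quasi-flame with non-root vertices $u_0,u_1,\dots$. Initially the edges of $F$ are *protected*.

At step $n$, let $X_n$ be the largest light $u_n$-bubble of the current digraph. Finitely many in-edges of $u_n$ are protected, and they are independent by Lemma 2.7(b). By Lemma 2.3(b), $X_n$ has a light linkage $h_n$ using all of them. Protect the edges of $h_n$ and delete the other in-edges of $u_n$.

The final digraph $L$ contains $F$ and all the $h_n$, so $L\le D$. Let $Z$ be the largest light $u_n$-bubble of $L$. By Lemma 2.2, $X_m\subseteq Z$ whenever $u_m\in Z$. So no deleted edge enters $Z$. Hence $Z$ was already a light bubble at step $n$, and $Z=X_n$.

By Theorem 3, $\mathrm{in}_L(X_n)$ is independent in $L/X_n$. Continuing along $h_n$ shows that $\mathrm{in}_L(u_n)$ is independent in $L$. ∎

## 4. Certificates with prescribed loads

In this section we limit the number of paths that may pass through each vertex. In compensation, some vertices may borrow edges from the root. These loans are later replaced by real paths.

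Fix an uncountable cardinal $\kappa$, a digraph $G$ with at most $\kappa$ edges, a set $W$ of non-root vertices, and an injection $c$ from $W$ into the ordinal interval $[\omega,\kappa)$. For $u\in W$ put $c_u(y)=\max(c(y),c(u))$.

Given a function $t:W\to\kappa+1$ with $t\ge c_u$, define the **network** $N_u(G,t)$ as follows. Split each $y\in W$ into $y^-$, with the in-edges of $y$, and $y^+$, with its out-edges. For other vertices put $y^-=y^+=y$. For each $y\in W$ and $\beta<t(y)$, add an edge $(y,\beta)$ with head $y^+$.

* If $\beta<c_u(y)$, its tail is $y^-$, and it is a **through edge**.
* Otherwise its tail is $r$, and it is a **loan** of **index** $\beta$.

Call $y$ **full** if $t(y)=\kappa$. *In a network, bubbles and almost bubbles are required to avoid $y^+$ for all full $y$.* Lemma 2.3(a) still holds: identify these vertices with $r$, and afterwards prepend distinct loans to the paths starting at them. Deleting loans preserves bubbles and almost bubbles. We also note:

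**(N1)** A system of paths ending at $u^-$ has load at most $|c_u(y)|$ at $y^-$, for every $y\in W-u$.

**(N2)** For infinite $\beta$, at most $|\beta|$ pairs $(y,\gamma)$ satisfy $c(y)\le\gamma\le\beta$.

### Plans

Let $u\in W$, and let $J\subseteq\mathrm{in}_G(u)$ be independent with $|J|\le|c(u)|$. We construct a **plan** for $u$ and $J$ in $G$ in three parts.

1. Start with $t_0=c_u$. Suppose that some $y$ has $t_\xi(y)<\kappa$ and that $y^-$ lies in no $|t_\xi(y)|$-almost $u^-$-bubble of $N_u(G,t_\xi)$. Choose such a $y$ and *grant* the loan $\pi_\xi=(y,t_\xi(y))$: obtain $t_{\xi+1}$ by increasing the value at $y$ by one. Take suprema at limits. When no such $y$ remains, call the resulting function $t^u$.

2. Let $Z^u$ be the largest $u^-$-bubble of $N_u(G,t^u)$. There are enough through edges for $J$ to be independent in this network. By Lemma 2.3, $Z^u$ has a linkage using $J$, and this linkage extends to a system $f^u$ of $r$–$u^-$ paths. Let $I^u\supseteq J$ be its set of last edges. The edges of $\mathrm{in}_G(u)\setminus I^u$ have their tails in $Z^u$.

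3. For each non-full $y$, choose a set $Z^u_y\ni y^-$ with a partial linkage to $u^-$ of defect at most $|t^u(y)|$, as provided by the stopping condition. By uniting with $Z^u$ (Lemma 2.2), we may assume that its last edges lie in $I^u$. Discard its paths that enter some $z^-$ with $z\in W-u$ and $c(z)\le c(y)$. By (N1), the defect is still at most $|t^u(y)|$.

The **support** $S^u$ is the set of edges of $G$ used by $f^u$ or by these partial linkages. By (N1) and the discarding in part 3,
$$S^u\cap\mathrm{in}(u)=I^u,\qquad |S^u\cap\mathrm{in}(z)|\le|c(z)|\quad\text{if } c(z)>c(u).\tag{4.1}$$

We first show that keeping the support suffices to justify all in-edges of $u$ outside $I^u$.

**Lemma 4.1.** *In any digraph, let $Z$ be a $\mu$-almost $v$-bubble, where $\mu$ is infinite, and let $y\in Z-v$. There is a set $Y$ with $\{v,y\}\subseteq Y\subseteq Z$ such that $\mathrm{in}(Y)$ is the set of first edges of a system of paths ending at $v$ or $y$, at most $\mu$ of them at $y$.*

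*Proof.* Fix a partial linkage $h$ of defect at most $\mu$. Call $z\in Z-v$ *rich* if $z=y$ or there are more than $\mu$ edge-disjoint residual $z$–$y$ paths. If $z$ is not rich, some set of at most $\mu$ edges meets all residual $z$–$y$ paths. Closing off in $\omega$ steps, we find a set $A$ of at most $\mu$ edges such that:

* $A$ contains the unused edges of $\mathrm{in}(Z)$;
* $A$ contains every path of $h$ with which it shares an edge;
* if $z\in Z-v$ is a non-rich head of an edge in $A$, then $A$ meets all residual $z$–$y$ paths.

Let $U$ be the set of vertices with a residual path to $y$ avoiding $A$, and put $Y=U+v$. Edges of $\mathrm{in}(Y)$ with head $v$ serve as one-edge paths. As in Lemma 2.4, the other edges of $\mathrm{in}(Y)\setminus A$ belong to $h$, and the paths of $h$ avoiding $A$ never leave $Y$. Their terminal segments link these edges to $v$.

The remaining edges of $\mathrm{in}(Y)$ lie in $A$ and have heads in $U$, so these heads are rich. For each such edge in turn, choose a residual path from its head to $y$ that is edge-disjoint from $A$, from the earlier choices, and from all paths of $h$ sharing an edge with an earlier choice. At most $\mu$ edges are forbidden, so this is possible. The chosen paths lie in $U$. The corresponding augmentations involve disjoint finite edge sets, so we can perform them all. ∎

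**Lemma 4.2.** *If $S^u\subseteq L\subseteq G$, then $L$ has a $u$-bubble containing every $x$ with $x^-\in Z^u$ or $x^+\in Z^u$. This bubble has a linkage with load less than $\kappa$ at every vertex of $W-u$.*

*Proof.* Write $t=t^u$. For each non-full $y\neq u$, apply Lemma 4.1 to $Z^u_y$ and $y^-$ in $N_u(L,t)$. This gives a set $Y_y$ and a system with at most $|t(y)|$ paths ending at $y^-$.

Form $\hat N$ from this network by adding $|t(z)|$ new edges from $z^-$ to $z^+$ for every non-full $z$. These edges enter a set only if it contains $z^+$ but not $z^-$. In that case $|t(z)|$ edges already enter the set at $z^+$, and this infinite cardinal does not change. So, after renaming first edges, $Z^u$ and the sets $Y_y$ keep their properties in $\hat N$.

Let $B\supseteq Z^u$ be the largest $u^-$-bubble of $\hat N$. Suppose $y^+\in B$ but $y^-\notin B$. Then $y$ is not full. Follow the paths for $Y_y$ until they meet $B$, and continue those that end at $y^-$ along distinct new edges to $y^+$. This shows that $B\cup Y_y$ is a bubble, a contradiction.

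Hence $y^+\in B$ implies $y^-\in B$. Every edge of $L$ entering $B'=\{x:x^-\in B\}$ therefore enters $B$, and the linkage of $B$ yields a linkage of $B'$ in $L$. Its load at $y\in W-u$ is at most $|t(y)|<\kappa$ if $y$ is not full, and zero otherwise. ∎

### Repaying loans

Let $S^u\subseteq L\subseteq G$. A loan $\pi_\xi=(y,\beta)$ is **sound** in $L$ if $y^-$ lies in no $|\beta|$-almost $u^-$-bubble of $N_u(L,t_\xi)$. By construction, all loans are sound in $G$.

A **repayment** of $\pi_\xi$ in $L$ consists of a countable set $a\subseteq f^u$, a set $b$ of $r$–$u^-$ paths with the same last edges as $a$, and an $r$–$y^-$ path $Q$ in $N_u(L,t_\xi)-u^-$, such that $(f^u\setminus a)\cup b\cup\{Q\}$ is a system in $N_u(L,t^u)$. Its edges are those of $a$, $b$ and $Q$. Note that $Q$ can use only a loan granted before $\pi_\xi$.

**Lemma 4.3.** *A loan $\pi_\xi=(y,\beta)$ that is sound in $L$ has more than $|\beta|$ pairwise edge-disjoint repayments in $L$.*

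*Proof.* Let $B$ be the largest $u^-$-bubble of $N=N_u(L,t_\xi)$. Then $y^-\notin B$, and $\mathrm{in}_N(B)$ is independent in $N/B$.

Add $\kappa$ new edges from $y^-$ to $u^-$ in $N/B$. Now $\{u^-,y^-\}$ is a bubble, so the largest bubble $B'$ contains $y^-$. By Lemma 2.3, $B'$ has a linkage that uses all of $\mathrm{in}_N(B)$ and extends back to $r$. More than $|\beta|$ of its paths use new edges, since otherwise $B'$ would give a $|\beta|$-almost bubble of $N$ containing $y^-$.

So $N$ has a system consisting of two parts. The first part consists of paths from $r$ that meet $B$ only at their ends and have last edges $\mathrm{in}_N(B)$. The second is a set $g^+$ of more than $|\beta|$ paths from $r$ to $y^-$ avoiding $B$.

For each path of $f^u$, consider its last edge entering $B$. If that edge belongs to $N$, replace the segment up to it by the path from the first part. Otherwise the edge is a loan, hence the first edge of the path, and we keep the path. This gives a set $g$ of paths with last edges $I^u$ such that $g\cup g^+$ is a system.

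Form the bipartite graph between $f^u$ and $g\cup g^+$ in which paths sharing an edge are adjacent. It is locally finite, so its components are countable. More than $|\beta|$ components contain some $Q\in g^+$. Each of them gives a repayment, with $a$ and $b$ its paths from $f^u$ and from $g$. Different components are edge-disjoint. ∎

**Lemma 4.4.** *If all loans of the plan have repayments in $L$ that are pairwise edge-disjoint, then $I^u$ is independent in $L$.*

*Proof.* Perform all replacements of $a$ by $b$ simultaneously. We obtain a system consisting of $r$–$u^-$ paths with last edges $I^u$ and, for each loan $\pi=(y,\beta)$, a path $Q_\pi$ to $y^-$.

If a path to $u^-$ starts with a loan $\pi$, replace that edge by $Q_\pi$, identifying $y^-$ with $y^+$, and repeat. Each time we pass to an earlier loan, so this stops after finitely many steps. Each loan lies on at most one path of the system, so each $Q_\pi$ is used at most once. Contracting the through edges gives the required system in $L$. ∎

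**Proof of Theorem 3 for uncountable $\mu$.** By the reduction in Section 2, assume that $G$ has at most $\kappa=\mu$ vertices and edges. Let $W$ be the set of all non-root vertices, choose any $c$, and take a plan for $u$ and $J=\emptyset$. Lemma 4.2 and the hypothesis give $Z^u\subseteq\{u^-,u^+\}$. Hence $I^u=\mathrm{in}(u)$.

Choose repayments in order of the indices of the loans. When we reach a loan of index $\beta$, the earlier repayments have at most $|\beta|$ edges in total, by (N2). By Lemma 4.3 we can avoid them. Lemma 4.4 finishes the proof. ∎

## 5. The induction step

Let $\kappa$ be uncountable, and assume $T(\mu)$ for all infinite $\mu<\kappa$. Let $D$ and $F$ be as in $T(\kappa)$, with $D$ a quasi-flame. Put
$$W=\{v:\lambda_D(v)=\kappa\},$$
and call the other non-root vertices **small**.

We delete edges in three transfinite recursions, taking intersections at limits. An edge declared *protected* is never deleted. Initially the protected edges are those of $F$.

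### Step 1: the small vertices

For small $z$, put $\mu(z)=\lambda_D(z)+\aleph_0$. Put $R_\mu=\{r\}\cup\{y:\lambda_D(y)>\mu\}$.

We gradually declare small vertices *finished*. An edge may be deleted only at the moment its head becomes finished. Call an edge of the current digraph $L$ *permanent* if it is protected or its head is finished. We maintain the following.

1. For finished $z$, a system of permanent edges shows that $\mathrm{in}_L(z)$ is independent in $L/R_{\mu(z)}$.
2. For finished $z$, the deleted in-edges of $z$ are justified by a bubble avoiding $R_{\mu(z)}$. It has a linkage of permanent edges with load at most $1$ at every unfinished vertex.
3. Every unfinished vertex has finitely many protected in-edges.

By 2, $L\le D$, so $\lambda_L=\lambda_D$. By 1 and Lemma 2.1(a), a finished vertex $z$ has in-degree at most $\mu(z)$. Therefore $\lambda_{L-z}(y)>\mu(z)$ for all $y\in R_{\mu(z)}-r$, and $\mathrm{in}_L(z)$ is independent in $L$ by Lemma 2.1(b). Together with Lemma 2.7(b) for unfinished vertices, this shows that $L$ is a quasi-flame.

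To make a step, choose an unfinished small vertex $z_0$ with $\mu=\mu(z_0)$ minimal. These values of $\mu$ never decrease. Let $G=L/R_\mu$. Take a $\mu$-model $M$ having $G$, $z_0$ and the set of protected edges as elements. If there is an immediately preceding step, let $M$ also contain all vertices of the ears chosen in that step. Let $H$ be the torso.

By elementarity, $G\cap M$ is a quasi-flame. By 3, it contains all protected in-edges of the unfinished vertices of $H-r$. So $T(\mu)$ gives a flame $H'\le H$ containing these edges.

Realise the virtual edges of $H'$ by ears, and protect these ears. At each unfinished vertex of $H-r$, delete the in-edges that lie neither in $H'$ nor on a chosen ear. Declare these vertices finished.

Property 1 follows by realising the systems of $H'$. Property 3 holds because a vertex that stays unfinished gains at most one protected in-edge, and if it gains one, it is finished in the next step.

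For property 2, let $z$ be newly finished and let $B=B_{H'}(z)$. By Lemma 2.5, $\mathrm{in}_H(B)=\mathrm{in}_{H'}(B)$. Suppose an ear runs from some $y\notin B$ to $B$. Then $y\neq r$, by Lemma 2.8(a) and because $\lambda_G\le\mu$ by Lemma 2.1(a). In $H'$, the vertex $y$ has $\mu$ edges to $B$ and in-degree at most $\mu$. So $B+y$ is a bubble, a contradiction.

Lemma 2.8(b) now gives $\mathrm{in}_G(B^*)=\mathrm{in}_{H'}(B)$. Realising a linkage of $B$ gives a linkage of $B^*$ as required in 2. No deleted edge enters $B^*$, so $B^*$ justifies the deleted in-edges of $z$.

When all small vertices are finished, we have a quasi-flame $D_1\le D$. The systems in 1 and 2 use only edges with small heads. So the argument following 1–3 also proves:

> **(5.1)** If $L\le D_1$ arises by deleting edges with heads in $W$, then $L\le D$, and $\mathrm{in}_L(z)$ is independent in $L$ for every small $z$.

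From now on we delete only edges with heads in $W$. So far, the only such edges that are protected are those of $F$.

### Step 2: making small sets of in-edges independent

For $u\in W$ and $y\ne r,u$, put $\lambda_u(y)=\lambda_{D_1-u}(y)$. For distinct $u,v,y\in W$, sorting paths according to whether they visit $v$ gives
$$\kappa\le\lambda_u(v)+\lambda_v(u),\qquad \lambda_u(y)\le\lambda_u(v)+\lambda_v(y).\tag{5.2}$$

For an infinite cardinal $\mu<\kappa$ and distinct $u,y\in W$, write $u\prec_\mu y$ if $\lambda_u(y)\le\mu$. By (5.2) this is a strict partial order. Each $y$ has only finitely many $\prec_\mu$-predecessors. Indeed, among $\kappa$ edge-disjoint $r$–$y$ paths, at most $\mu$ avoid any given predecessor. So one finite path visits all members of any countable set of predecessors.

The increasing union $\prec$ of these orders is thus a partial order in which each vertex has countably many predecessors.

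We choose an injection $c:W\to[\omega,\kappa)$ such that
$$u\prec_{|c(u)|}y\ \Longrightarrow\ c(u)<c(y).\tag{5.3}$$
To do so, index $W$ by ordinals in $[\omega,\kappa)$. Let $\gamma(y)$ be the least index of a vertex $w$ with $y\preceq w$. Then $u\prec y$ implies $\gamma(u)\le\gamma(y)$. For each infinite $\mu<\kappa$, the class $\{y:|\gamma(y)|=\mu\}$ has size at most $\mu^+$. As predecessor sets under $\prec_\mu$ are finite, we can map this class injectively into $[\mu,\mu^+)$ so as to respect $\prec_\mu$. This gives (5.3).

For $y\in W$, define the finite set of cardinals
$$\Lambda(y)=\{|c(y)|\}\cup\{\lambda_u(y):u\in W-y,\ \aleph_0\le\lambda_u(y)\le|c(y)|\}.$$

Go through the infinite cardinals $\mu<\kappa$ in increasing order. At level $\mu$, make three passes through the vertices $u\in W$ with $\mu\in\Lambda(u)$, each in increasing order of $c$. Thus each vertex is treated finitely often. The passes have the following parameters.

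| Pass | $\theta$ | A $u$-bubble $X$ is *admissible* if |
|---|---|---|
| 1 | $\mu$ | $\lambda_u(y)<\mu$ for all $y\in X-u$ |
| 2 | $\mu^+$ | $\lambda_u(y)\le\mu$ for all $y\in X-u$, and $X$ is $\mu$-light |
| 3 | $\mu^+$ | $\lambda_u(y)\le\mu$ for all $y\in X-u$ |

In each case the condition on $\lambda_u$ says that $X$ avoids $R=\{r\}\cup\{y:\lambda_u(y)\ge\theta\}$.

To **treat** $u$, let $X_u$ be the largest admissible $u$-bubble of the current digraph. Choose a linkage $h_u$ of it that uses all protected in-edges of $u$ and, in pass 2, is $\mu$-light. Delete the in-edges of $u$ not used by $h_u$. Protect the edges of $h_u$ whose head is not $u$. The symbols $X_u,h_u$ always refer to the latest treatment of $u$.

We prove the following by simultaneous induction along the recursion.

**(A)** Each treatment is possible, and the new $X_u$ contains the previous one.

**(B)** The load of $h_u$ at each $y\in X_u-u$ is at most $\lambda_u(y)$.

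**(C)** Until $u$ is treated again, $X_u$ remains the largest bubble that is admissible in the sense of its latest treatment, and all subsets of $\mathrm{in}(u)$ of size less than $\theta$ are independent.

Assume these hold so far, and let $L$ be the current digraph. It contains all current linkages. By (A), the current bubbles justify all deletions, so $L\le D_1$. By (B) and Lemma 2.7(a), applied with the cardinal $\kappa$,
$$\lambda_{L-u}=\lambda_u\quad\text{for all }u\in W.\tag{5.4}$$

By Lemma 2.3(a) and Theorem 3, we also have:

> **(5.5)** Suppose $X_u$ is the largest admissible bubble of $L$. In passes 1 and 3, $\mathrm{in}(X_u)$ is independent in $(L/R)/X_u$. In pass 2, all its subsets of size at most $\mu$ are.

*Proof of (B).* In pass 2, fewer than $\mu$ paths of $h_u$ enter $y$. So in every pass, (5.5) extends the paths of $h_u$ that enter $y$ back to $R$. This gives equally many edge-disjoint paths from $R$ to $y$ in $D_1-u$. Apply Lemma 2.1(a).

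*Proof of (C).* Let $Z\supseteq X_u$ be the largest admissible $u$-bubble of $L$. Suppose $v\in Z-u$ has been treated since $u$ was. Since $\lambda_u(v)<\kappa$, (5.2) gives $\lambda_v(u)=\kappa$, so $u\notin X_v$. Thus $X_v$ is a bubble of $L-u$. By (5.4), every $z\in X_v$ satisfies $\lambda_u(z)\le\lambda_u(v)<\theta$.

If $u$ was last treated in pass 2, then $c(u)<c(v)$ by (5.3). So $v$ too was last treated in that pass, and $h_v$ is $\mu$-light. In all cases $Z\cup X_v$ is admissible by Lemma 2.2, so $X_v\subseteq Z$.

It follows that no edge deleted during or since the treatment of $u$ enters $Z$. So $Z$ was admissible at that treatment, and $Z=X_u$. By (5.5), continuing along $h_u$, subsets of $\mathrm{in}_L(u)$ of size less than $\theta$ are independent in $L/R$. They are independent in $L$ by (5.4) and Lemma 2.1(b).

*Proof of (A).* Suppose $u$ is to be treated at level $\mu$. Its previous bubble, if any, is admissible; in pass 2 this uses (B).

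The set $J$ of protected in-edges of $u$ comes from $F$ and from finitely many linkages belonging to vertices $w\prec_\mu u$. By (B), each contributes at most $\lambda_w(u)$ edges. We show that $J$ is independent.

In pass 1, all these values $\lambda_w(u)$ are less than $\mu$. If they are all finite, then $J$ is finite. It is independent by (C) if $u$ was treated before, and by Lemma 2.7(b) otherwise. If their maximum $\nu$ is infinite, then $|J|\le\nu$ and $\nu\in\Lambda(u)$. So $u$ was last treated in pass 3 at a level at least $\nu$, and (C) applies.

In pass 2, each contributing linkage is $\mu$-light or has $\lambda_w(u)<\mu$, so $|J|<\mu$. In pass 3, $|J|\le\mu$. In both cases (C) for the preceding pass applies.

Lemma 2.3(b) now supplies $h_u$. In pass 2 it preserves lightness, because $|J|<\mu$. ∎

Let $D_2$ be the resulting digraph. For every $u\in W$ the following hold.

**(P1)** At most $|c(u)|$ in-edges of $u$ are protected.

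**(P2)** The bubble $X_u$ justifies all in-edges of $u$ in $D_1\setminus D_2$. Its linkage $h_u$ has load at most $|c(u)|$ at every vertex other than $u$, and its edges with head other than $u$ are protected.

**(P3)** The set $\mathrm{in}_{D_2}(u)$ is independent in $D_2/R^u$, where $R^u=\{r\}\cup\{y:\lambda_u(y)>|c(u)|\}$.

For (P1), any vertex $w$ that protected an in-edge of $u$ satisfies $\lambda_w(u)\le|c(w)|\le|c(u)|$, by (5.3). There are finitely many such $w$, and (B) applies. The last treatment of $u$ was pass 3 at level $|c(u)|$. So (P2) follows from (A) and (B), and (P3) follows from (C) and (5.5).

### Step 3: the vertices of $W$

We use Section 4 with this $W$ and $c$. Start from $D_2$. At each time $\alpha\in[\omega,\kappa)$, do the following.

(a) If $\alpha=c(u)$, let $G^u$ be the current digraph and $J$ the set of protected in-edges of $u$. Make a plan for $u$ and $J$ in $G^u$. Delete $\mathrm{in}(u)\setminus I^u$ and protect $S^u$. From now on, call $u$ *planned*.

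(b) For each planned $u$ and each of its loans of index $\alpha$, choose a repayment in the current digraph that is edge-disjoint from all repayments chosen earlier for $u$. Protect those of its edges that belong to $D$.

Claim 5.1 shows that the deletions stay justified. Claims 5.2 and 5.3 show that (a) and (b) can be carried out.

**Claim 5.1.** *If $u$ is planned and $S^u\subseteq L\subseteq G^u$, then a bubble of $L$ justifies all edges of $\mathrm{in}_{D_1}(u)\setminus I^u$.*

*Proof.* By (P2), the set $\{x^-,x^+:x\in X_u\}$ is a bubble of $N_u(G^u,t_0)$. As long as it is a bubble, no loan is granted to a vertex of $X_u$, so it stays a bubble. Hence it is contained in $Z^u$. The tails of the edges deleted in (a) lie in $Z^u$ as well. Apply Lemma 4.2. ∎

**Claim 5.2.** *In (a), $|J|\le|\alpha|$ and $J$ is independent in $G^u$.*

*Proof.* At most $|\alpha|$ vertices are planned, and by (N2) at most $|\alpha|$ repayments have been chosen. Each repayment is countable. So the bound on $|J|$ follows from (P1) and (4.1).

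The edges of a system witnessing (P3) have their heads outside $R^u$. By (5.3), none of these heads is planned yet, so the system survives in $G^u$. By Lemma 2.1(b), it remains to show that $\lambda_{G^u-u}(y)>|\alpha|$ for all $y\in R^u-r$.

Obtain $G^-$ from $G^u$, and $D^-$ from $D_1$, by deleting the in-edges of $u$ outside $J$. Then $G^-$ contains all protected edges. Claim 5.1 for planned vertices and (P2) for unplanned vertices other than $u$ give $G^-\le D^-$. Hence
$$\lambda_{G^-}(y)=\lambda_{D^-}(y)\ge\lambda_u(y)>|\alpha|.$$
At most $|J|\le|\alpha|$ paths of a system of $r$–$y$ paths in $G^-$ visit $u$, which proves the claim. ∎

**Claim 5.3.** *Let $L$ be the current digraph in (b) at time $\alpha$, and let $u$ be planned. Then every loan of $u$ of index at least $\alpha$ is sound in $L$.*

*Proof.* Let $t_\eta$ and $\pi_\eta$ refer to the plan of $u$, and put $N_\eta=N_u(L,t_\eta)$. Suppose that $\pi_\xi=(y,\beta)$ is a counterexample with $\xi$ minimal. Put $\mu=|\beta|$. For any planned $v$ we have:

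> **(∗)** If $t_\eta\le\max(t^v,\beta)$ pointwise and $\nu\ge\mu$, then every $\nu$-almost $v^-$-bubble of $N_v(L,t^v)$ is a $\nu$-almost $v^-$-bubble of $N_\eta$.

Indeed, $c(u),c(v)\le\beta$. So $N_\eta$ arises from $N_v(L,t^v)$ by deleting loans and by adding, deleting or reattaching edges $(z,\gamma)$ with $c(z)\le\gamma<\beta$. By (N2) there are at most $\mu$ edges of the latter kind. Also, every vertex that is full for $t_\eta$ is full for $t^v$. This proves (∗).

Now let $v$ be planned, and suppose that $v^-$ lies in a $\mu$-almost $u^-$-bubble $Z$ of $N_\xi$. We show that $t_\xi\le\max(t^v,\beta)$.

This inequality holds for $t_0$ and is preserved at limits. If it fails for $t_\xi$, then for some $\eta<\xi$ it holds for $t_\eta$ but not for $t_{\eta+1}$. Then $\pi_\eta=(z,\gamma)$ with $\gamma=\max(t^v(z),\beta)<\kappa$.

Since $S^v\subseteq L$, (∗) shows that $Z^v_z$ is a $|\gamma|$-almost $v^-$-bubble of $N_\eta$. The set $Z$ is a $\mu$-almost $u^-$-bubble of $N_\eta$ too. By Lemma 2.2, $Z\cup Z^v_z$ is a $|\gamma|$-almost $u^-$-bubble of $N_\eta$ containing $z^-$. So $\pi_\eta$ is not sound in $L$. As $\gamma\ge\alpha$, this contradicts the minimality of $\xi$.

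Thus the inequality holds. By (∗), $Z^v$ is a $\mu$-almost $v^-$-bubble of $N_\xi$ for every such $v$.

Since $\pi_\xi$ is not sound, some $\mu$-almost $u^-$-bubble of $N_\xi$ contains $y^-$. Enlarge it recursively, adding $Z^v$ whenever $v$ is planned and $v^-$ belongs to the current set. There are at most $\mu$ planned vertices. So by the preceding paragraph and Lemma 2.2, every set in this recursion is a $\mu$-almost $u^-$-bubble of $N_\xi$.

No edge of $G^u\setminus L$ enters the final set, because a deleted edge with head $v^-$ has its tail in $Z^v$. So the final set is a $\mu$-almost $u^-$-bubble of $N_u(G^u,t_\xi)$ containing $y^-$. This contradicts the granting of $\pi_\xi$. ∎

By (N2), at any point during time $\alpha$ the repayments already chosen for $u$ have at most $|\alpha|$ edges in total. Claim 5.3 and Lemma 4.3 therefore allow each choice in (b).

Let $L$ be the final digraph. It contains $F$, all supports, and the edges of $D$ in all chosen repayments. By Claim 5.1, $L\le D_1$. Every loan of a vertex $u\in W$ has its index in $[c(u),\kappa)$, so it was repaid. By Lemma 4.4, $\mathrm{in}_L(u)=I^u$ is independent in $L$. By (5.1), $L\le D$, and the in-edges of every small vertex are independent in $L$ as well.

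So $L$ is a flame with $F\subseteq L\le D$. This proves $T(\kappa)$ and, with Lemma 2.5, Theorem 1. ∎
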